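\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Quantum lattice models at intermediate temperature: a short proof]
{Quantum lattice models at intermediate temperature:\\ a short proof}
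\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fr\"ohlich, Rey-Bellet and Ueltschi on the phase diagram of quantum lattice models whose phases are described by restricted ensembles. The quantum perturbation is controlled by one quadratic form inequality and Cauchy's formula, with no expansion in imaginary time. The Pirogov--Sinai theory that is needed is proved in full, including the completeness of the list of periodic KMS states.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Fr\"ohlich, Rey-Bellet and Ueltschi \cite[Theorem 4.4]{FRU}. The theorem belongs to Pirogov--Sinai theory, which was created for classical spins \cite{PS}, simplified in \cite{Zah}, and extended to restricted ensembles \cite{BKL} and to complex weights \cite{BI}. The quantum version covers perturbations of classical models with finitely many ground states \cite{BKU,DFF}, and perturbations that remove an infinite degeneracy \cite{DFFR,KU}. In \cite{FRU} part of the degeneracy survives. The particles order in space, while internal degrees of freedom such as spins stay disordered.

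The interaction is
\[
H=V+K+K'+K''.
\]
Here $V$ is classical, and a gap $\Delta_0$ separates its low energy states from its high energy states. The term $K$ is small compared with the temperature, $K'$ acts only on high energy states, and $K''$ connects low and high energy states. Both $\beta K'$ and $\beta K''$ may be large, which is the source of the difficulty.

\medskip\noindent
{\bf Example: Hubbard model.} At half filling and strong repulsion $U$, the low energy states have one electron per site. A hop of amplitude $t$ takes the system out of this subspace, and only the second order exchange $t^2/U$ acts within it. The spins should therefore be disordered when $\beta t^2/U$ is small, however large $\beta t$ is.
\medskip

The proof in \cite{FRU} expands the partition function in a Duhamel series, organizes the space-time histories into trees, and bounds these by induction. It then uses metastable free energies, whose properties are obtained in outline by adapting \cite{BKU}. We simplify both parts.
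\begin{enumerate}
\item Completing a square shows that $K'$ and $K''$ are dominated by the classical energy, up to an error of the order of the temperature. This remains true for large complex couplings. Cauchy's formula then bounds the contour weights at once (Lemma \ref{lem:weights}). There is no time variable and there are no trees.
\item The activities of the contours are truncated by an explicit formula that involves no free energy. The key estimate on unstable phases then follows from an induction that removes one site or one contour (Theorem \ref{thm:PS}). It needs neither a sequence of approximate free energies nor an auxiliary contour model. Derivative bounds come from the positivity of the quantum partition functions, and completeness from linear algebra.
\end{enumerate}

Several ingredients are due to others. The contours made of cubes and the use of tangent functionals are from \cite{FRU}. Inclusion--exclusion replaces the Duhamel series in \cite{KT,HM}. The closest precedent for the first step is the work of Yarotsky \cite[Lemma 1]{Yar}, who combined inclusion--exclusion with a relative form bound and the Schwarz lemma on each slice of a discretized time axis, in order to study ground states. We apply his idea once, to the whole operator $e^{-\beta H}$. Truncated activities and the resummation of small contours are due to Zahradn\'\i k \cite{Zah}; for smooth truncations see \cite{BK} and \cite[Chapter 7]{FV}. The induction in the second step is the one familiar from Kraft's inequality. The recent stability theorems for thermal phases of quantum codes \cite{DLV,YLKR} concern other models and use space-time expansions.

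We quote three general results: the correspondence between KMS states and tangent functionals, the convergence of the cluster expansion, and the connectedness of boundaries in $\Z^\nu$. No result of Pirogov--Sinai theory is assumed. The statement printed in \cite{FRU} needs a few clarifications, without which it would be false. They are listed after Theorem \ref{thm:main}.

Section \ref{sec:frame} fixes the framework, and Section \ref{sec:PS} treats abstract contour models. The theorem is stated in Section \ref{sec:results}, illustrated in Section \ref{sec:ex}, and proved in Section \ref{sec:exp}.

\section{General framework}\label{sec:frame}

\noindent(i) {\bf Observables.}
The lattice is $\Z^\nu$ with $\nu\ge2$, and each site has $M$ states. In a finite volume, the configurations $\omega$ with values in $\{1,\dots,M\}$ label an orthonormal basis. The algebra $\cO_A$ of observables in a finite set $A$ consists of all operators in $A$ for spins, and of the even ones for fermions. It contains the diagonal operators, that is, the functions of $\omega_A$. Observables with disjoint supports commute.

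For $O\in\cO_A$, the number $\av{\omega|O|\omega}$ depends only on $\omega_A$, and $\av{\omega|O|\omega'}=0$ unless $\omega=\omega'$ outside $A$. Hence, for spins and fermions alike,
\begin{equation}\label{eq:diag}
\av{\omega|O_1O_2|\omega}=\av{\omega|O_1|\omega}\av{\omega|O_2|\omega}
\quad\text{if $O_1,O_2$ have disjoint supports.}
\end{equation}

\medskip\noindent(ii) {\bf Interactions.}
An interaction is a periodic family $H=(H_A)$ of self-adjoint operators $H_A\in\cO_A$. For each $A$ we choose a connected set $A^*\supset A$ of minimal size, in a way that commutes with translations. We put
\[
\|H\|_c=\sup_u\sum_{A\ni u}\|H_A\|e^{c|A^*|},\qquad H_\Lambda=\sum_{A\subset\Lambda}H_A .
\]
The real vector space of finite range interactions, with arbitrary periods, is denoted by $\cL$.

\medskip\noindent(iii) {\bf Free energy and KMS states.}
Let $\|H\|_c<\infty$ for some $c>0$. For $L\in\cL$, the pressure
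\[
P(L)=\lim_{\Lambda}|\Lambda|^{-1}\log\Tr e^{-\beta H_\Lambda+L_\Lambda}
\]
exists along growing boxes and is convex in $L$. The free energy is $f=-P(0)/\beta$. A periodic state $\rho$ has mean values $\rho(L)=\lim_\Lambda|\Lambda|^{-1}\rho(L_\Lambda)$. We use the following classical result \cite{LR,Ara,Isr}; for fermions see \cite{AM}.

\smallskip
{\it Fix a lattice of periods. Taking mean values is a bijection from the KMS states of $H$ at inverse temperature $\beta$ with these periods onto the tangent functionals. These are the linear functionals $\alpha$, defined on the $L\in\cL$ with these periods, such that $P(L)\ge P(0)+\alpha(L)$.}

\section{Phase diagrams and contour models}\label{sec:PS}

\subsection{Phase diagrams}
Let the interaction depend on $\mu$ in an open set $\cU'\subset\R^{p-1}$. Let $\cU^{(j)}$ be the set of $\mu$ at which there are exactly $j$ extremal periodic KMS states. The \emph{Gibbs phase rule} holds in $\cU'$ if $\cU^{(1)},\dots,\cU^{(p)}$ cover $\cU'$ and, for each $j$,
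\begin{itemize}
\item $\cU^{(j)}$ has $\binom pj$ connected components, which are manifolds of dimension $p-j$;
\item the closure of $\cU^{(j)}$ in $\cU'$ is $\bigcup_{i\ge j}\cU^{(i)}$.
\end{itemize}
The phase diagram is \emph{regular} if these manifolds are $C^1$ and $f$ is real analytic on $\cU^{(1)}$.

\begin{lemma}\label{lem:rule}
Let $f_1,\dots,f_p$ be $C^1$ near a closed ball in $\R^{p-1}$ with center $\mu_0$ and radius $\varrho$, and let $F=(f_q-f_p)_{q<p}$. Suppose that the Jacobian matrix of $F$ has an inverse of norm at most $C_0$ on the ball, and that $|F(\mu_0)|<\varrho/C_0$. Then, in some open set $\cU'\ni\mu_0$, the sets where exactly $j$ of the $f_q$ are minimal have the properties above, with $C^1$ components.
\end{lemma}

\begin{proof}
We use Hadamard's lifting argument. A segment of length less than $\varrho/C_0$ that starts at $F(\mu_0)$ lifts to a path from $\mu_0$, because the lift is too short to leave the ball. Covering the lift by finitely many charts shows that its endpoint depends continuously on the segment. So $F$ maps an open set $\cU'\ni\mu_0$ diffeomorphically onto the open ball of radius $\varrho/C_0$ around $F(\mu_0)$. This ball contains $0$.

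For $\emptyset\ne Q\subset\{1,\dots,p\}$, consider the points $y$ of this ball such that the minimum of $(y_1,\dots,y_{p-1},0)$ is attained exactly on $Q$. They form a nonempty convex set, open in a subspace of dimension $p-|Q|$. Its closure in the ball is the union of the sets that correspond to $Q'\supset Q$. Now pull back by $F$.
\end{proof}

\subsection{Contour models}\label{sec:contours}
Here two sites are adjacent if their $\ell^\infty$ distance is $1$. For $X\subset\Z^\nu$, let $\overline X$ be the set of sites within distance $1$ of $X$, and $\partial X$ the set of sites of $X$ adjacent to $X^c$.

A \emph{contour} $\gamma$ is a finite nonempty connected set $S$, its support, together with a label in $\{1,\dots,p\}$ on each component of $S^c$. We write $|\gamma|=|S|$. The label of the infinite component is the \emph{type} of $\gamma$. The other components are its \emph{holes}, and their union is $\Int\gamma$. The \emph{volume} is $\Vol\gamma=S\cup\Int\gamma$. We say that $\gamma$ \emph{lies in} $\Lambda$ if $\overline{\Vol\gamma}\subset\Lambda$. Two contours are \emph{compatible} if their supports are at distance at least $2$. We need three geometric facts.

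\begin{itemize}
\item[(G1)] $|\Vol\gamma|\le|\gamma|^2$, and at most $C(\nu,p)^j$ contours of size $j$ have a given site in $\overline{\Vol\gamma}$.
\item[(G2)] A hole has a connected complement. Of two compatible contours, either one lies in a hole of the other, or their volumes are at distance at least $2$.
\item[(G3)] For each component $O$ of $S^c$, the set $O\cap\overline S$ is connected.
\end{itemize}
For (G1), note that $\Vol\gamma$ is covered by at most $|\gamma|$ parallel segments with endpoints in $S$, that $S$ is a connected set within distance $|\gamma|$ of the given site, and that $S^c$ has at most $3^\nu|\gamma|$ components. For (G2), note that every component of $S^c$ is adjacent to $S$, and that $\overline S$ is contained in one component of the complement of the other support. Fact (G3) is \cite[Lemma 2]{Tim}, with both graphs there equal to our adjacency graph, whose cycles are generated by those inside unit cubes.

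An \emph{external family} of type $q$ in $\Lambda$ is a set $\Gamma$ of contours of type $q$ that lie in $\Lambda$ and whose volumes are at mutual distance at least $2$. We put $\Ext\Gamma=\Lambda\setminus\bigcup_{\gamma\in\Gamma}\Vol\gamma$.

A \emph{contour model} consists of nonzero complex numbers $\theta_1,\dots,\theta_p$ with sum $1$, and complex weights $w(\gamma)$ that are invariant under $n\Z^\nu$ for some $n$. For finite $\Lambda$ with connected complement, its partition functions are defined recursively by
\begin{equation}\label{eq:Z}
Z_q(\Lambda)=\sum_{\Gamma}\theta_q^{|\Ext\Gamma|}\prod_{\gamma\in\Gamma}w(\gamma)Z(\Int\gamma).
\end{equation}
The sum is over the external families of type $q$ in $\Lambda$. The factor $Z(\Int\gamma)$ is the product of $Z_m(O)$ over the holes $O$ of $\gamma$, where $m$ is the label of $O$.

We shall compare $Z_q$ with a polymer gas. Given activities $k(\gamma)$ and any finite $\Lambda$, let $\Xi_q(\Lambda)$ be the sum of $\prod k(\gamma)$ over the sets of pairwise compatible contours of type $q$ lying in $\Lambda$. Grouping by outermost contours gives, by (G2),
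\begin{equation}\label{eq:Xi}
\Xi_q(\Lambda)=\sum_\Gamma\prod_{\gamma\in\Gamma}k(\gamma)\,\Xi_q(\Int\gamma).
\end{equation}
The cluster expansion (\cite{KP}, in the form of \cite[Theorem 1]{Uel2}) is the following statement.

\smallskip
{\it Suppose that for every $\gamma$, the sum of $|k(\gamma')|e^{|\gamma'|}$ over the $\gamma'$ not compatible with $\gamma$ is at most $|\gamma|$. Then $\Xi_q(\Lambda)$ is the exponential of its Mayer series, a sum over clusters of contours lying in $\Lambda$. The absolute values of the terms that contain a given $\gamma$ add up to at most $|k(\gamma)|e^{|\gamma|}$.}
\smallskip

Using (G1), fix $\epsilon_1=\epsilon_1(\nu,p)>0$ with
\begin{equation}\label{eq:eps1}
\sum_{\gamma:\,x\in\overline{\Vol\gamma}}(e\,\epsilon_1)^{|\gamma|}\le\tfrac12 ,
\end{equation}
and put $\|k\|=\sup_\gamma|k(\gamma)|\epsilon_1^{-|\gamma|}$. The expansion applies when $\|k\|\le1$. Collect the clusters according to the union $X$ of their sets $\overline{\Vol\gamma}$, which is connected. The series of absolute values is largest when $|k(\gamma)|=\epsilon_1^{|\gamma|}$, so
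\begin{equation}\label{eq:cluster}
\log\Xi_q(\Lambda)=\sum_{X\subset\Lambda}\varphi_q(X),\qquad
\sum_{X\ni x}\,\sup_{\|k\|\le1}|\varphi_q(X)|\le\tfrac12 .
\end{equation}
Each $\varphi_q(X)$ is a power series with real coefficients in the activities of the contours lying in $X$.

Let $s_q(x)=\sum_{X\ni x}\varphi_q(X)/|X|$. For $n$-periodic activities, let $s_q$ be its average over a period cell. Then $|s_q|\le\frac12$, and
\begin{equation}\label{eq:surface}
\bigl|\log\Xi_q(\Lambda)-s_q|\Lambda|\bigr|
\le\Bigl(\tfrac12+n^\nu\max_x|s_q(x)-s_q|\Bigr)|\partial\Lambda| .
\end{equation}
Indeed, a set $X$ or a period cell that meets both $\Lambda$ and $\Lambda^c$ also meets $\partial\Lambda$. If $\|k\|\le\frac12$, Cauchy's estimate bounds the derivative of $\varphi_q(X)$ in a direction $\dd k$ by $2\|\dd k\|\sup|\varphi_q(X)|$. The differentiated series therefore converge uniformly, and
\begin{equation}\label{eq:dXi}
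|\dd\log\Xi_q(\Lambda)|\le|\Lambda|\,\|\dd k\|,\qquad|\dd s_q|\le\|\dd k\| .
\end{equation}

\subsection{The Pirogov--Sinai theory}
Put $b=2\cdot3^\nu+3+\log p$ and $\epsilon=\epsilon_1/(5e^b)$. We assume from now on that
\begin{equation}\label{eq:Peierls}
|w(\gamma)|\le\epsilon^{|\gamma|}.
\end{equation}
Let $\chi(t)=t$ for $0\le t\le1$, and $\chi(t)=2-1/t$ for $t\ge1$. This function is $C^1$, with $\chi(t)\le\min(t,2)$ and $0\le t\chi'(t)\le1$. Let $g(t)=\chi(t)/t$, with $g(0)=1$. For $\gamma$ of type $q$ define, by induction on $|\Vol\gamma|$,
\begin{equation}\label{eq:trunc}
\cR(\gamma)=\frac{Z(\Int\gamma)}{\theta_q^{|\Vol\gamma|}\,\Xi_q(\Int\gamma)},\qquad
g_\gamma=g\bigl(e^{-b|\gamma|}|\cR(\gamma)|\bigr),\qquad
k(\gamma)=g_\gamma\cR(\gamma)w(\gamma).
\end{equation}
Since $|k(\gamma)|\le2(\epsilon_1/5)^{|\gamma|}$, we have $\|k\|\le\frac12$ and the denominators never vanish. Set
\[
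\psi_q=\log|\theta_q|+\Re s_q,\qquad\psi=\max_q\psi_q\ \ge-1-\log p .
\]
The label $q$ is \emph{stable} if $\psi_q=\psi$. The model is \emph{balanced} if $n^\nu|s_q(x)-s_q|\le\frac12$ for all $q$ and $x$, so that the right side of \eqref{eq:surface} is at most $|\partial\Lambda|$. This is automatic when $n=1$.

\begin{theorem}\label{thm:PS}
In a balanced model, $|Z_q(\Lambda)|\le e^{\psi|\Lambda|+|\partial\Lambda|}$ for all $q$ and all finite $\Lambda$ with connected complement. If $q$ is stable, then $g_\gamma=1$ for all $\gamma$ of type $q$, and $Z_q(\Lambda)=\theta_q^{|\Lambda|}\Xi_q(\Lambda)$.
\end{theorem}

\begin{proof}
We prove the bound by induction on $|\Lambda|$, for all labels together. Fix $q$ and put $a=\psi-\psi_q\ge0$. Let $\gamma$ be of type $q$ and lie in $\Lambda$. We have $|\partial\Int\gamma|\le3^\nu|\gamma|$, so the induction hypothesis and \eqref{eq:surface} give
\begin{align}
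|Z(\Int\gamma)|&\le\exp\bigl(\psi|\Vol\gamma|+(3^\nu+1+\log p)|\gamma|\bigr),\label{eq:int}\\
|\theta_q^{|\Vol\gamma|}\Xi_q(\Int\gamma)|&\ge\exp\bigl(\psi_q|\Vol\gamma|-(3^\nu+1)|\gamma|\bigr).\notag
\end{align}
Thus $|\cR(\gamma)|\le\exp(a|\gamma|^2+(b-1)|\gamma|)$, and
\begin{equation}\label{eq:large}
g_\gamma<1\quad\text{implies}\quad a|\gamma|>1 .
\end{equation}
Call $\gamma$ \emph{large} if $a|\gamma|>1$.

In \eqref{eq:Z}, write the factor of each contour as
\[
w(\gamma)Z(\Int\gamma)=\theta_q^{|\Vol\gamma|}k(\gamma)\,\Xi_q(\Int\gamma)+(1-g_\gamma)w(\gamma)Z(\Int\gamma),
\]
and expand the product. Fix the set $\Gamma$ of contours that receive the second term. The others form an arbitrary external family in $\Ext\Gamma$, and they can be summed by \eqref{eq:Xi}. This gives
\begin{equation}\label{eq:resum}
Z_q(\Lambda)=\sum_\Gamma\theta_q^{|\Ext\Gamma|}\,\Xi_q(\Ext\Gamma)\prod_{\gamma\in\Gamma}(1-g_\gamma)w(\gamma)Z(\Int\gamma).
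\end{equation}
Only large contours contribute. We now insert \eqref{eq:surface}, \eqref{eq:Peierls}, \eqref{eq:int}, and the bound $|\partial\Ext\Gamma|\le|\partial\Lambda|+3^\nu\sum_{\gamma\in\Gamma}|\gamma|$. The result is $|Z_q(\Lambda)|\le e^{\psi|\Lambda|+|\partial\Lambda|}\sigma(\Lambda)$, where
\[
\sigma(X)=\sum_\Gamma e^{-a|X\setminus\bigcup_\Gamma\Vol\gamma|}\prod_{\gamma\in\Gamma}(\epsilon_1/5)^{|\gamma|},
\]
and this sum is over the sets of large contours with disjoint volumes contained in $X$.

We claim that $\sigma(X)\le1$ for every finite $X$. This is clear for $X=\emptyset$. Otherwise pick $x\in X$. It belongs either to no volume or to exactly one. Removing $x$ in the first case and that volume in the second, we get by induction on $|X|$
\[
\sigma(X)\le e^{-a}+\sum_{\gamma\text{ large},\ x\in\Vol\gamma}(\epsilon_1/5)^{|\gamma|}.
\]
For a large contour, $5^{-|\gamma|}\le1/(1+|\gamma|)\le a/(1+a)\le1-e^{-a}$. By \eqref{eq:eps1} the last sum is at most $1-e^{-a}$. This proves the claim and the bound.

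If $q$ is stable then $a=0$, and the remaining statements follow from \eqref{eq:large} and \eqref{eq:resum}.
\end{proof}

\begin{proposition}\label{prop:par}
Let $\theta_q$ and $w(\gamma)$ depend continuously on finitely many parameters, with $n$ fixed and \eqref{eq:Peierls} valid throughout.
\begin{itemize}
\item[(a)] The functions $s_q(x)$ are continuous.
\item[(b)] Suppose that the dependence is holomorphic and that $n=1$. Then $s_q$ is holomorphic near any point where $q$ is the only stable label.
\item[(c)] Suppose that the dependence is real and $C^1$, with $\theta_q>0$ and $Z_q(\Lambda)>0$. Suppose that for each directional derivative $\dd$ there is a constant $B$ such that
\[
|\dd\log\theta_q|\le B,\qquad|\dd\log Z_q(\Lambda)|\le B|\Lambda|,\qquad|\dd w(\gamma)|\le B\epsilon^{|\gamma|}.
\]
Then $s_q$ is $C^1$. Moreover, if $\kappa\le1$, then $|\dd s_q|\le\kappa B$ at any point where all contours of type $q$ satisfy
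\begin{equation}\label{eq:kappa}
|w(\gamma)|\le\kappa\epsilon^{|\gamma|},\qquad|\dd w(\gamma)|\le\kappa B\epsilon^{|\gamma|}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
By induction each $k(\gamma)$ is continuous, and the series for $s_q(x)$ converges uniformly. This gives (a). In (b), the label $q$ remains stable nearby, by (a). Hence $g_\gamma=1$ there, and $k(\gamma)=\cR(\gamma)w(\gamma)$ is holomorphic by induction.

In (c), we have $\cR(\gamma)>0$ and $k(\gamma)=w(\gamma)e^{b|\gamma|}\chi(e^{-b|\gamma|}\cR(\gamma))$, so each activity is real and $C^1$. We show by induction that \eqref{eq:kappa} implies $|\dd k(\gamma)|\le\kappa B\epsilon_1^{|\gamma|}$. The induction hypothesis and \eqref{eq:dXi} give $|\dd\log\cR(\gamma)|\le3B|\Vol\gamma|$. Therefore
\[
|\dd k(\gamma)|\le e^{b|\gamma|}\bigl(2|\dd w(\gamma)|+|w(\gamma)|\,|\dd\log\cR(\gamma)|\bigr)
\le\kappa B\,(2+3|\gamma|^2)(\epsilon_1/5)^{|\gamma|}\le\kappa B\epsilon_1^{|\gamma|}.
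\]
With $\kappa=1$ this holds everywhere, so the differentiated series for $s_q$ converges uniformly. The last claim follows from \eqref{eq:dXi}.
\end{proof}

\section{Results}\label{sec:results}

\subsection*{(a) Structure}
The set $\{1,\dots,M\}$ is partitioned into classes. A \emph{motive} $d$ assigns a class $d_u$ to each site $u$, and $\Omega_d$ is the set of configurations with $\omega_u\in d_u$ for all $u$. We are given a set $G$ of motives, and a subset $D=\{d^{(1)},\dots,d^{(p)}\}$ of periodic ones. We write $\Omega_q$ for $\Omega_{d^{(q)}}$. The unions of the $\Omega_d$ over $G$ and over $D$ are $\Omega_G$ and $\Omega_D$, and their restrictions to $A$ are $\Omega_{G,A}$ and $\Omega_{D,A}$. Let $\Pi_A\in\cO_A$ be the projection onto the configurations $\omega_A\notin\Omega_{G,A}$.

The interaction is $H=V+T$, with $T=K+K'+K''$ a sum of three interactions. The classical part $V$ has terms $\Phi_u(\omega_{U(u)})$. The block $U(u)$ is the translate by $u$ of a fixed box that contains $0$ and is contained in $[-R,R]^\nu$. The functions $\Phi_u$ are $C^1$, with bounded derivatives, in a parameter $\mu$ that varies in an open set $\cU\subset\R^{p-1}$. A site $u$ is \emph{high} if $\omega_{U(u)}\notin\Omega_{G,U(u)}$, and \emph{excited} if $\omega_{U(u)}\notin\Omega_{D,U(u)}$.

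\subsection*{(b) Assumptions}
Conditions (D1)--(D5) are those of \cite{FRU}; the first three are required for all $\mu\in\cU$. Condition (D0) is used there without being listed, and says that the blocks are large enough to recognize $D$ and $G$.
\begin{itemize}
\item[{\bf(D0)}] (i) A configuration on $\Z^\nu$ without excited sites belongs to $\Omega_D$. (ii) If $\omega_A\notin\Omega_{G,A}$, then the block of some high site meets $A^*$.
\item[{\bf(D1)}] At a high site, $\Phi_u$ exceeds its maximum over $\Omega_G$ by at least $\Delta_0>0$.
\item[{\bf(D2)}] At an excited site, $\Phi_u$ exceeds its minimum over $\Omega_D$ by at least $\Delta>0$.
\item[{\bf(D3)}] On $\Omega_q$, the function $\Phi_u$ equals a function $\Phi^q_u(\omega_u)$ of a single spin, whose minimum $e_q$ does not depend on $u$.
\item[{\bf(D4)}] $K'_A=\Pi_AK'_A\Pi_A$, and $\Pi_AK''_A\Pi_A=(1-\Pi_A)K''_A(1-\Pi_A)=0$.
\end{itemize}
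The \emph{restricted ensemble} $\av{\cdot}_q$ is the product state on $\Omega_q$ with weights proportional to $e^{-\beta\Phi_u^q(\omega_u)}$. Its free energy $h_q$ is the average over $u$ of $-\beta^{-1}\log\sum_{s\in d^{(q)}_u}e^{-\beta\Phi^q_u(s)}$.
\begin{itemize}
\item[{\bf(D5)}] All $e_q$ are equal at some $\mu_0\in\cU$. Either the $e_q$ are $C^1$ and the Jacobian matrix of $(e_q-e_p)_{q<p}$ has a uniformly bounded inverse, or the Jacobian matrix of $(h_q-h_p)_{q<p}$ has an inverse bounded uniformly in $\mu$ and in large $\beta$.
\end{itemize}

\subsection*{(c) Properties of Gibbs states}

\begin{theorem}\label{thm:main}
Assume {\rm(D0)--(D4)}. There are constants $\beta_0$ and $c$, depending only on $\nu,R,p,M$ and the periods, with the following property. If $\beta\Delta\ge\beta_0$ and
\[
\delta:=\max\Bigl\{\beta\|K\|_c,\ \|K'\|_c/\Delta_0,\ (\beta/\Delta_0)^{1/2}\|K''\|_c\Bigr\}\le1,
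\]
then there are $C^1$ functions $f_1,\dots,f_p$ on $\cU$ for which the statements below hold. Here $Q(\mu)$ is the set of $q$ for which $f_q(\mu)$ is minimal.
\begin{itemize}
\item[(a)] The free energy is $f=\min_qf_q$.
\item[(b)] The periodic KMS states at $\mu$, of all periods, are exactly the convex combinations of linearly independent states $\rho_q$, $q\in Q(\mu)$.
\item[(c)] For $O\in\cO_A$ and $q\in Q(\mu)$,
\[
|\rho_q(O)-\av O_q|\le C_A\|O\|\,(\delta+e^{-\beta\Delta/2}),
\]
where $C_A$ depends only on $A$, on $\nu,R,p,M$ and on the periods.
\item[(d)] If $V$ is real analytic in $\mu$, then so is $f$ on the set where $|Q(\mu)|=1$.
\item[(e)] Assume also {\rm(D5)}, and let $\beta_0$ and $c$ be large enough, depending now also on the family $V=V^\mu$, $\mu\in\cU$. Then the Gibbs phase rule holds in an open set $\cU'\ni\mu_0$, with $C^1$ manifolds. The phase diagram is regular if $V$ is real analytic in $\mu$.
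\end{itemize}
\end{theorem}

\subsection*{Remarks}
This contains \cite[Theorem 4.4]{FRU}, and hence \cite[Theorem 4.3]{FRU}, which is the case $K'=K''=0$. The further hypothesis $\|K''\|_c\le\Delta_0$ made there is not needed, and (c) is a quantitative statement that also holds at coexistence. We have made the printed statement precise in four places.

1. Part (i) of (D0) is used in \cite[Section 6.1]{FRU} to label the regions between contours. Part (ii) is used in \cite[Section 6.2]{FRU} to attach high sites to the transitions $K'$ and $K''$. Neither can be dropped; see Section \ref{sec:ex}.

2. Analyticity of $f$ requires analyticity of $V$ in $\mu$, which is tacit in \cite{FRU}. Without it one could add a non-analytic function of $\mu$ to $\Phi_u$.

3. The thresholds in (e) depend on the classical family. They do so in \cite[Theorem 3.1]{FRU}, from which Theorem 4.4 of that paper is deduced. Section \ref{sec:ex} shows that such a dependence is unavoidable.

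4. In \cite{FRU} the pure state is said to tend to $\Tr(OP_A)/\Tr P_A$, where $P_A$ projects onto the restrictions of $\Omega_q$ to $A$. If each $\Phi^q_u$ is constant on its class, this quotient is $\av O_q$. Then (c) gives the limit whenever $\beta\to\infty$ and $\delta\to0$, in particular when $T\to0$ first, as in \cite[Section 3]{FRU}. If $\Phi^q_u$ is not constant, (c) shows that $P_A$ must be replaced by the projection onto the configurations that minimize each $\Phi_u^q$.

\section{Examples}\label{sec:ex}

\noindent{\bf Hubbard models.}
Take $R=0$ and $\Phi_u=Un_{u\uparrow}n_{u\downarrow}-\frac U2(n_{u\uparrow}+n_{u\downarrow})$. Let $G=D$ consist of the motive with one electron at each site. Then (D0) holds and $\Delta=\Delta_0=U/2$. The hopping has no matrix element between low energy states, so we may take $K=0$. The periodic KMS state is therefore unique when $\beta U$ is large and $\beta t^2/U$ is small; compare \cite{Uel1}.

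For the extended Hubbard model of \cite[Section 5]{FRU}, the set $G$ contains all motives, the blocks are cubes of $2^\nu$ sites, and $D$ consists of constant and chessboard motives. Neighboring blocks share a face, and a face determines such a motive. So (D0) holds there too.

\medskip\noindent{\bf The role of (D0).}
Let $R=0$ and $M=2$, with one state in each class, and let $G$ consist of the two constant motives.

First take $D=G$, $T=0$ and $\Phi_u=\mu\,1[\omega_u=2]$. Conditions (D1)--(D5) hold and (D0)(i) fails. The spins are independent, so there is no coexistence.

Next let $D$ contain only the constant motive $1$, and take $\Phi_u=\Delta\,1[\omega_u=2]$. No site is ever high, so (D1) holds for every $\Delta_0$, while (D0)(ii) fails. The nearest neighbor term $K'_{\{u,v\}}=-J\,1[\omega_u\ne\omega_v]$ satisfies (D4). For $\Delta_0\gg J\gg\Delta$ we obtain an Ising antiferromagnet in a weak field. It has two phases at low temperature, although $p=1$.

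\medskip\noindent{\bf The thresholds in (e).}
Let $T=0$ and $R=1$, with classes $\{1,2\}$ and $\{3\}$, and let $D$ consist of the two constant motives. Take $\Phi_u=1$ at excited sites and $\Phi_u=\mu\,1[\omega_u\ne3]$ at the others. Then $\mu_0=0$, but $h_1-h_2=\mu-\beta^{-1}\log2$, and the phases coexist near $\mu=\beta^{-1}\log2$. Shrinking $\cU$ around $\mu_0$ preserves all the assumptions and removes this point. So the threshold on $\beta$ must depend on $\cU$.

\section{The high-low temperature expansion}\label{sec:exp}

\subsection{Contour representation of the partition function}
We first pass to a coarser lattice. Let $\ell_0$ be a common period of the motives in $D$ and of $V,K,K',K''$. Call a cube of side $2\ell_0$ made of period cells a window. By (D0)(i) and compactness, there is $\ell_1$ such that a configuration agrees on a window with an element of some $\Omega_q$ whenever no site within distance $\ell_1$ of the window is excited. Overlapping windows share a period cell, so they have the same $q$. Fix a multiple $\ell$ of $\ell_0$ with $\ell\ge\max(2\ell_0,\ell_1,R)$. There are finitely many choices of classes and of $D$ for given $M$ and $\ell_0$, so $\ell$ depends only on $\nu,R,M$ and the periods.

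Partition the lattice into cubes of side $\ell$. From now on these cubes are the sites $x$, and the spin $\omega_x$ is the configuration in $x$. Volumes, pressures and mean values are counted per cube, and we use the notation of Section \ref{sec:contours}.

The spins allowed by the motives form disjoint sets $\Sigma_1,\dots,\Sigma_p$. We call $x$ \emph{$q$-correct} if $\omega_y\in\Sigma_q$ for all $y\in\overline{\{x\}}$, and \emph{correct} if this holds for some $q$. Adjacent correct sites have the same $q$. We call $x$ \emph{excited} if it contains an excited site of the original lattice. The choice of $\ell$ gives the following property.
\begin{itemize}
\item[(C)] An excited site is not correct. A site that is not correct is within distance $2$ of an excited site.
\end{itemize}

Let $\cW$ be the finite dimensional space of real translation invariant families $W=(W_x)$ such that $W_x$ depends only on the spins in $\overline{\{x\}}$, and reduces to a function $W^q(\omega_x)$ when $x$ is $q$-correct. By (D3), $W^\mu_x=\beta\sum_{u\in x}\Phi_u$ defines an element of $\cW$. Our parameter is $\xi=(W,L)\in\cW\times\cL$, and we also allow it to be complex. The physical values are $\xi^\mu=(W^\mu,0)$. Put
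\[
J_A=\beta T_A-L_A,\qquad\zeta_q=\sum_{s\in\Sigma_q}e^{-W^q(s)},\qquad\zeta=\sum_q\zeta_q,\qquad\theta_q=\zeta_q/\zeta .
\]
For a set $A$ of the original lattice, let $\hat A$ consist of the cubes that meet $A^*$ and the cubes adjacent to these. It is connected, and $|\hat A|\le3^\nu|A^*|$. The operator $J_A$ commutes with $W_x$ for $x\notin\hat A$.

Let $\Lambda$ be finite with connected complement, and $\Lambda_j=\{x:\dist(x,\Lambda^c)>j\}$. Define
\begin{equation}\label{eq:trace}
Z_q(\Lambda)=\zeta^{-|\Lambda|}\Tr\exp\Bigl(-\sum_{x\in\Lambda}W_x-\sum_{\hat A\subset\Lambda_2}J_A\Bigr).
\end{equation}
The trace is over the configurations in $\Lambda$ with $\omega_x\in\Sigma_q$ for $x\notin\Lambda_3$. They span an invariant subspace, since the $J_A$ in \eqref{eq:trace} act in $\Lambda_3$. We extend them outside $\Lambda$ by spins in $\Sigma_q$, whose choice has no effect.

For finite $Y$, let
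\begin{equation}\label{eq:E}
E_Y=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}\exp\Bigl(-\sum_{x\in Y}W_x-\sum_{\hat A\subset Y'}J_A\Bigr).
\end{equation}
This observable is supported in $\overline Y$. Since each $\hat A$ is connected, $E_{Y_1\cup Y_2}=E_{Y_1}E_{Y_2}$ when $\overline{Y_1}$ and $\overline{Y_2}$ are disjoint. Inclusion--exclusion gives
\begin{equation}\label{eq:pairs}
Z_q(\Lambda)=\zeta^{-|\Lambda|}\sum_{(\omega,Y)}\av{\omega|E_Y|\omega}\prod_{x\in\Lambda\setminus Y}e^{-W_x(\omega)},
\end{equation}
with $\omega$ as in the trace and $Y\subset\Lambda_2$.

Let $\cB=\cB(\omega,Y)$ be the union of $Y$ and of the sites that are not correct. The conditions on the pair $(\omega,Y)$ say exactly that $\cB\subset\Lambda_2$. If $S$ is a component of $\overline\cB$, the sites of $\overline S\setminus S$ are correct. By (G3), those in one component of $S^c$ are $m$-correct for the same $m$, which we take as the label of that component. This defines the contours of the pair.

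Conversely, let $\gamma$ be a contour with support $S$. A \emph{realization} of $\gamma$ is a pair $(\omega_S,Y)$ such that $\overline\cB=S$ when $\omega_S$ is extended by spins in $\Sigma_m$ on each component labelled $m$. Put
\begin{equation}\label{eq:w}
w(\gamma)=\zeta^{-|\gamma|}\sum_{\text{realizations}}\av{\omega|E_Y|\omega}\prod_{x\in S\setminus Y}e^{-W_x(\omega)} .
\end{equation}
The terms do not depend on the extension. Indeed, $W_x$ involves only spins in $S$ if $x\in\cB$, and only $\omega_x$ otherwise.

\begin{lemma}\label{lem:rep}
The traces \eqref{eq:trace} satisfy \eqref{eq:Z} with the weights \eqref{eq:w}.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of outermost contours of a pair in \eqref{eq:pairs}. They lie in $\Lambda$, because $\cB\subset\Lambda_2$ and $\Lambda^c$ is connected. By (G2) their volumes are at mutual distance at least $2$. The complement of these volumes is connected, since by (G3) a path can be diverted around each of them. It consists of correct sites, which are therefore all $q$-correct. So $\Gamma$ is an external family of type $q$.

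Cut the pair along the borders of the supports of $\Gamma$. The pieces are a spin in $\Sigma_q$ at each site of $\Ext\Gamma$, a realization of each $\gamma\in\Gamma$, and, for each hole $O$ with label $m$, a pair that occurs in $Z_m(O)$. Conversely, any such pieces can be glued. To see this, note that the spins on both sides of a cut belong to the set $\Sigma_m$ prescribed by the label, so neither operation changes which sites of a piece are correct. Note also that $\overline{\cB\cap O}$ is at distance at least $2$ from the surrounding support exactly when $\cB\cap O\subset O_2$.

The operator $E_Y$ is a product of observables supported in the separate pieces, and each $W_x$ depends only on the piece that contains $x$. By \eqref{eq:diag} the summand of \eqref{eq:pairs} factorizes. Summing over the pieces gives \eqref{eq:Z}.
\end{proof}

\subsection{Bounds for the weights}
Define $r>2$ by
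\begin{equation}\label{eq:r}
4e^2M^{\ell^\nu}(r-1)^{-1/7^\nu}=\epsilon,
\end{equation}
and take $\beta_0\ge2\log(r-1)$ and $c\ge2\cdot3^\nu\log(2r)$. We use the norms
\[
\tn L=\sup_x\sum_{A:\,x\in\hat A}r^{|\hat A|}\|L_A\|,\qquad\|\xi\|=\max|W_x|+\tn L .
\]
Among the translates of $A$ by $\ell\Z^\nu$, exactly $|\hat A|$ contribute at a given $x$. Also $|\hat A|r^{|\hat A|}\le e^{c|A^*|/2}$. Hence $\tn K\le\ell^\nu e^{-c/2}\|K\|_c$, and likewise for $K'$ and $K''$. The numbers
\[
t_A=\beta\|K_A\|+\|K_A'\|/\Delta_0+(\beta/\Delta_0)^{1/2}\|K_A''\|
\]
therefore satisfy
\begin{equation}\label{eq:t}
\sum_{A:\,x\in\hat A}r^{|\hat A|}t_A\le\delta_1:=3\ell^\nu e^{-c/2}\delta .
\end{equation}
Put $\kappa=2\delta_1+e^{-\beta\Delta/2}$. By increasing $\beta_0$ and $c$ we can make $\kappa$ as small as we wish. In particular we assume $\delta_1\le\delta$ and $\kappa\le1$.

\begin{lemma}\label{lem:weights}
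If $\xi$ is complex and $\|\xi-\xi^\mu\|\le\frac14$, then $\zeta$ and the $\zeta_q$ do not vanish, and $|w(\gamma)|\le\epsilon^{|\gamma|}$. This remains true when $T$ is replaced by $\lambda T$, with $\lambda$ complex and $|\lambda|\delta_1\le1$.
\end{lemma}

\begin{proof}
Adding a constant to $W$ does not change $w$, so we may assume $\min_qe_q=0$. Then $\zeta\ge1$ at $\xi^\mu$. Since $\Re e^{-s}\ge\frac12$ for $|s|\le\frac14$, we have $\Re\zeta_q>0$ and $|\zeta|\ge\frac12$ at $\xi$. By (D0)--(D3),
\[
W^\mu_x\ge0,\qquad W^\mu_x\ge\beta\Delta\ \text{ if $x$ is excited},\qquad
\beta\Delta_0\Pi_A\le\sum_{x\in\hat A}W^\mu_x .
\]
Let $\av\cdot$ be the expectation in any unit vector. By (D4),
\[
|\av{T_A}|\le\|K_A\|+\|K_A'\|\av{\Pi_A}+2\|K_A''\|\av{\Pi_A}^{1/2}.
\]
Completing the square, $2(\beta\Delta_0\av{\Pi_A})^{1/2}\le1+\beta\Delta_0\av{\Pi_A}$, we obtain
\begin{equation}\label{eq:form}
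\beta|\av{T_A}|\le t_A\bigl(1+\beta\Delta_0\av{\Pi_A}\bigr)\le t_A\sum_{x\in\hat A}\bigl(1+\av{W^\mu_x}\bigr).
\end{equation}

Introduce one complex variable $z_x$ for each $x\in Y$, and let
\[
H(z)=\sum_{x\in Y}W_x+\sum_{\hat A\subset Y}\Bigl(\prod_{x\in\hat A}z_x\Bigr)(\lambda\beta T_A-L_A).
\]
Suppose that all $|z_x|\le r$. By \eqref{eq:t} and \eqref{eq:form}, the expectation of the terms with $T_A$ has modulus at most $\sum_{x\in Y}(1+\av{W^\mu_x})$. The difference between $\xi$ and $\xi^\mu$ contributes at most $|Y|/4$. Hence $\Re\av{H(z)}\ge-2|Y|$. Differentiating $\|e^{-sH(z)}\Psi\|^2$ in $s$, for any vector $\Psi$, gives $\|e^{-H(z)}\|\le e^{2|Y|}$.

The alternating sum \eqref{eq:E} takes, in each variable, the value of $e^{-H(z)}$ at $1$ minus its value at $0$. By Cauchy's formula on the circles $|z_x|=r$,
\begin{equation}\label{eq:Cauchy}
E_Y=\oint\prod_{x\in Y}\frac{dz_x}{2\pi i\,z_x(z_x-1)}\;e^{-H(z)},\qquad\text{so}\qquad
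\|E_Y\|\le\Bigl(\frac{e^2}{r-1}\Bigr)^{|Y|}.
\end{equation}

Now consider a realization of $\gamma$ with $j$ excited sites in $S\setminus Y$. By (C), every site of $S$ is within distance $3$ of $Y$ or of one of these sites, so $|\gamma|\le7^\nu(|Y|+j)$. As $e^{\beta\Delta/2}\ge r-1$, the term of this realization in \eqref{eq:w}, with the prefactor, is at most
\begin{equation}\label{eq:term}
(2e^2)^{|\gamma|}(r-1)^{-|Y|}e^{-\beta\Delta j}\le(2e^2)^{|\gamma|}(r-1)^{-|\gamma|/7^\nu}e^{-\beta\Delta j/2}.
\end{equation}
There are at most $(2M^{\ell^\nu})^{|\gamma|}$ realizations, and the lemma follows from \eqref{eq:r}.
\end{proof}

\subsection{Derivatives of the weights}
Let $\dd$ be the derivative in a real direction $\dot\xi=(\dot W,\dot L)$, and put $B=8\|\dot\xi\|$.

\begin{lemma}\label{lem:der}
The hypotheses of Proposition \ref{prop:par}(c) hold for real $\xi$ with $\|\xi-\xi^\mu\|<\frac18$. If $\av{\dot L_A}_q=0$ for all $A$, then \eqref{eq:kappa} holds at $\xi^\mu$ for the contours of type $q$.
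\end{lemma}

\begin{proof}
For real $\xi$ the exponent in \eqref{eq:trace} is self-adjoint. So $Z_q(\Lambda)>0$ and the weights are real. The logarithmic derivative of $\Tr e^{X}$ is at most $\|\dd X\|$ for self-adjoint $X$, which gives $|\dd\log\theta_q|\le2\|\dot\xi\|$ and $|\dd\log Z_q(\Lambda)|\le2\|\dot\xi\||\Lambda|$. The weights are holomorphic in $\xi$, so the bound on $\dd w$ follows from Lemma \ref{lem:weights} and Cauchy's estimate.

For the second claim, let $w^0$ be the weight for $T=0$. The Schwarz lemma in $\lambda$ gives $|w-w^0|\le2\delta_1\epsilon^{|\gamma|}$ for $\|\xi-\xi^\mu\|\le\frac14$. If $T=L=0$, then $E_Y=0$ for $Y\ne\emptyset$, so only terms with $j\ge1$ remain, and \eqref{eq:term} gives $|w^0|\le e^{-\beta\Delta/2}\epsilon^{|\gamma|}$. By Cauchy's estimate, at $\xi^\mu$ the derivative of $w-w^0$ is at most $8\delta_1\|\dot\xi\|\epsilon^{|\gamma|}$, and that of $w^0$ along $\dot W$ is at most $4e^{-\beta\Delta/2}\|\dot\xi\|\epsilon^{|\gamma|}$.

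The derivative of $w^0$ along $\dot L$ is explicit:
\[
\zeta^{-|\gamma|}\sum_{\text{realizations}}e^{-\sum_{x\in S}W_x^\mu(\omega)}\sum_{A:\,\hat A=Y}\av{\omega|\dot L_A|\omega}.
\]
A realization without excited sites has only $q$-correct sites, by (C). For fixed $Y$ such terms, if there are any, run over all $\omega_S\in\Sigma_q^S$. They add up to a multiple of $\sum_{\hat A=Y}\av{\dot L_A}_q=0$. In the other terms, with $\min_qe_q=0$ as before, the exponential is at most $e^{-\beta\Delta(j+1)/2}$ and the inner sum is at most $r^{-|Y|}\tn{\dot L}$. Counting as in \eqref{eq:term}, their total is at most $e^{-\beta\Delta/2}\|\dot\xi\|\epsilon^{|\gamma|}$. Together these bounds give \eqref{eq:kappa}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemmas \ref{lem:rep}--\ref{lem:der}, the results of Section \ref{sec:PS} apply near every $\xi^\mu$, with $L$ in any finite dimensional subspace of $\cL$. They give functions $s_q(\xi)$, whose definition involves neither $\mu$ nor the subspace. These functions are $C^1$ for real $\xi$, and
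\begin{equation}\label{eq:ds}
|\dd s_q(\xi^\mu)|\le8\kappa\|\dot\xi\|\qquad\text{if $\av{\dot L_A}_q=0$ for all $A$.}
\end{equation}

\medskip\noindent{\it Free energy.}
Let $\xi$ be real, let $\Lambda$ be a box, and let $q$ be any label. The exponent in \eqref{eq:trace} differs from the one with free boundary conditions in $\Lambda_3$ by an operator of norm $O(|\partial\Lambda|)$. The boundary spins have $e^{O(|\partial\Lambda|)}$ configurations. So $|\Lambda|^{-1}\log(\zeta^{|\Lambda|}Z_q(\Lambda))$ tends to the pressure $P(\xi)$. If the model is balanced, we choose $q$ stable and obtain from Theorem \ref{thm:PS}
\begin{equation}\label{eq:P}
P(\xi)=\log\zeta+\psi=\max_q\,\bigl(\log\zeta_q+s_q(\xi)\bigr).
\end{equation}
For $L=0$ we have $n=1$, so the model is balanced. At $\xi^\mu$ we have $\log\zeta_q=-\beta\ell^\nu h_q$. Thus (a) holds with
\begin{equation}\label{eq:fq}
f_q(\mu)=h_q(\mu)-\frac{s_q(\xi^\mu)}{\beta\ell^\nu},
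\end{equation}
and $Q=Q(\mu)$ is the set of stable labels. Part (d) follows from Proposition \ref{prop:par}(b), applied with the parameter $W$.

\medskip\noindent{\it KMS states.}
Fix $\mu$. For $L\in\cL$ let $\alpha_q(L)$ be the derivative of $s_q$ at $\xi^\mu$ in the direction $(0,L)$. This is linear in $L$, and unchanged when $L$ is translated by a whole number of cubes. At $\xi^\mu$, the number $s_q(x)$ does not depend on $x$. By Proposition \ref{prop:par}(a), the model at $(W^\mu,\eta L)$ is therefore balanced for small $\eta$. By \eqref{eq:P}, the right derivative of $P(\eta L)$ at $\eta=0$ is $\max_{q\in Q}\alpha_q(L)$. Since $P$ is convex, a linear functional $\alpha$ on the interactions of a given period is tangent if and only if
\begin{equation}\label{eq:tangent}
\alpha(L)\le\max_{q\in Q}\alpha_q(L)\quad\text{for all these $L$.}
\end{equation}
In particular, for $q\in Q$ and each period $n$, the functional $\alpha_q$ is the mean value in a unique $n$-periodic KMS state. By uniqueness this state is invariant under all translations of the lattice of cubes. So it does not depend on $n$, and we call it $\rho_q$.

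Let $O\in\cO_A$ be self-adjoint, and let $L$ consist of the translates of $O-\av O_q$ by $\ell\Z^\nu$. Then \eqref{eq:ds} gives
\[
|\rho_q(O)-\av O_q|=|\alpha_q(L)|\le16\kappa\,|\hat A|\,r^{|\hat A|}\|O\| .
\]
This proves (c), after splitting a general $O$ into real and imaginary parts. Apply this bound to the projection $O_m$ onto $\Sigma_m$ in one cube, for which $\av{O_m}_q$ is $1$ if $m=q$ and $0$ otherwise. For small $\kappa$ the matrix $(\rho_q(O_m))_{q,m\in Q}$ is invertible. So the $\rho_q$ are linearly independent, and the vector $(\alpha_q(L))_{q\in Q}$ takes every value in $\R^Q$, already for $L$ of period $1$.

Now let $\alpha$ be the mean value in any periodic KMS state. By \eqref{eq:tangent} for $\pm L$, it vanishes wherever all the $\alpha_q$, $q\in Q$, vanish. Hence $\alpha=\sum_{q\in Q}\lambda_q\alpha_q$ for some real $\lambda_q$. Then \eqref{eq:tangent} says that $\sum_q\lambda_qv_q\le\max_qv_q$ for all $v\in\R^Q$, so $(\lambda_q)$ is a probability vector. The state is therefore $\sum_q\lambda_q\rho_q$. As the KMS states form a convex set, this proves (b).

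\medskip\noindent{\it Gibbs phase rule.}
Fix a closed ball in $\cU$ with center $\mu_0$. We first check that, on this ball, the first form of (D5) implies the second. The functions $v=\Phi^q_u(s)-e_q$ are nonnegative and $C^1$, so $\nabla v=0$ where $v=0$. The probability of $s$ in the restricted ensemble is at most $e^{-\beta v}$. Hence $|\nabla h_q-\nabla e_q|$ is bounded by a finite sum of terms $e^{-\beta v}|\nabla v|$. These decrease to $0$ as $\beta\to\infty$, uniformly on the ball by Dini's theorem.

In both cases, then, the Jacobian matrix of $(h_q-h_p)_{q<p}$ has an inverse bounded uniformly on the ball and in large $\beta$. By \eqref{eq:ds} and \eqref{eq:fq},
\[
\Bigl|\frac{\partial}{\partial\mu_i}(f_q-h_q)\Bigr|\le8\kappa\sup\Bigl|\frac{\partial\Phi_u}{\partial\mu_i}\Bigr|,
\qquad|f_q-e_q|\le\frac{1+\log M}\beta .
\]
For small $\kappa$, the Jacobian matrix of $F=(f_q-f_p)_{q<p}$ has a uniformly bounded inverse as well, and $F(\mu_0)=O(1/\beta)$. So Lemma \ref{lem:rule} applies for large $\beta$. By (b), the number of extremal periodic KMS states is the number of minimal $f_q$. Together with (d), this proves (e). \qed

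\end{document}
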